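# A short proof of the attractor theorem for the delayed von Karman plate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chueshov, Lasiecka and Webster proved that the clamped von Karman plate with delay, without rotational inertia and with any positive damping, has a smooth global attractor of finite fractal dimension. We give a short, self-contained proof. One linear energy inequality is applied to a solution, to its high-frequency part, and to the difference of two solutions. The main observation is that the nonlinear energy flux through the frequencies $2,4,8,\dots$ is summable. This yields a contraction estimate on an absorbing set, from which existence, finite dimension and regularity of the attractor follow together.

## 1. The theorem and what is new

Let $\Omega\subset\mathbb R^2$ be a bounded smooth domain. Put $H=L^2(\Omega)$, with norm $|\cdot|$ and inner product $(\cdot,\cdot)$. Put $V=H_0^2(\Omega)$, with norm $\|u\|=|\Delta u|$. The von Karman bracket and the Airy function $v(a,b)\in V$ are defined by
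$$[a,b]=\partial_1^2a\,\partial_2^2b+\partial_2^2a\,\partial_1^2b-2\,\partial_1\partial_2a\,\partial_1\partial_2b,\qquad \Delta^2v(a,b)=-[a,b].$$
Write $v(u)=v(u,u)$ and $f(u)=-[u,v(u)+F_0]$.

Fix a delay $h>0$ and let $u^t(s)=u(t+s)$ for $-h<s<0$. We study the clamped plate equation
$$u_{tt}+ku_t+\Delta^2u+f(u)+Lu=p_0+q^u,\qquad q^u(t)=q(u^t,t),\tag{1}$$
in the phase space $X=V\times H\times L^2(-h,0;V)$. The hypotheses are as follows.

**(H1)** $k>0$, $p_0\in H$, $F_0\in W^{2,\infty}(\Omega)$, and $L:V\to H$ is a compact linear operator.

**(H2)** The map $q:L^2(-h,0;V)\times[0,\infty)\to H$ is continuous, is linear in its first argument, and satisfies
$$|q^u(t)|^2\le C\int_{t-h}^t\|u(s)\|^2ds.$$

**(H3)** There is $\eta\in(0,2]$ such that, whenever $u$ is continuous with values in $V$, the distributional derivative $\partial_tq^u$ is a $V'$-valued function satisfying, for almost every $t$,
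$$|\langle\partial_tq^u(t),\psi\rangle|\le C\max_{[t-h,t]}\|u\|\cdot\|\psi\|_{H^{2-\eta}}\qquad(\psi\in V).$$

These follow from Assumptions 2.7 and 2.8 of [CLW], whose arXiv numbering we use. There $F_0\in H^{3+\delta}$, the operator $L$ is bounded from $H_0^{2-\delta}$ to $H$, and the maximum in (H3) is replaced by $\|u(t)\|+\|u(t-h)\|+\int_{t-h}^t\|u\|$. A further bound on $q$ in $H^{-\sigma}$ is assumed there, which we do not need.

For $y\in X$, let $S_ty=(u(t),u_t(t),u^t)$, where $u$ solves (1) with initial state $y$. As in [CLW], the theorem concerns the dynamical system $(S_t,X)$ and so presupposes $S_{t+s}=S_tS_s$. This is automatic when $q$ has no explicit dependence on $t$.

**Theorem** ([CLW, Theorem 3.1]). *Under (H1)–(H3), the dynamical system $(S_t,X)$ has a compact global attractor $\mathbf A$ of finite fractal dimension. It is the union of all bounded full trajectories. Every full trajectory in $\mathbf A$ satisfies*
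$$u\in L^\infty(\mathbb R;H^4(\Omega)\cap V),\qquad u_t\in L^\infty(\mathbb R;V),\qquad u_{tt}\in L^\infty(\mathbb R;H).$$

Sections 2–5 prove the theorem. Section 6 deduces the flow–plate result [CLW, Theorem 3.3].

### Previous proofs

The proof in [CLW] has two rounds. The first constructs the attractor, using a Lyapunov functional with memory terms, an observability inequality, and a compensated compactness criterion going back to Khanmamedov [K]. The second uses compactness of the attractor to approximate its velocities by a finite smooth net, a device from [GLW]. This gives a quasi-stability estimate on the attractor, to which abstract theorems of [CL] apply. Each round needs its own identity for the von Karman bracket.

Howell, Lasiecka and Webster [HLW] follow the same two rounds for the non-gradient von Karman plate without delay. To have quasi-stability on an absorbing set, they require large damping. Webster [W] gives a one-round proof with delay, but for the milder Berger nonlinearity. I know of no earlier one-round proof of the theorem above.

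### What is new

We obtain the contraction estimate on an absorbing set, for every $k>0$, before any attractor is constructed. The proof changes as follows.

| In [CLW] | Here |
|---|---|
| Lyapunov functional with memory, and an observability inequality | One linear inequality (Lemma 3) |
| Compensated compactness, then a finite net on the attractor | Two geometric series (Step 2) |
| Two decompositions of the bracket, and estimates in negative Sobolev spaces | Taylor's formula (Step 3) |
| Three cited abstract theorems | One covering argument, given in full |
| Cited sharp regularity of the Airy function | A short proof from Agmon's inequality |

Several ingredients are borrowed. The multiplier $z_t+\frac k2z$ is that of Ball's energy method [B]. Integrating the delay term by parts comes from [CLW], and splitting a velocity into a smooth part and a small part comes from [GLW, CLW]. The functional in Step 3 is the relative energy of weak–strong uniqueness proofs, as in [S].

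Energy flux through dyadic frequencies is familiar from work on Onsager's conjecture [CCFS]. The flux identity in Step 2 also appears, for a wave system, in [Ha]. Section 5 is the standard short-trajectory and quasi-stability argument [MP, CL]. No result of these papers is used without proof.

### Standard facts used

The operator $A=\Delta^2$, with domain $H^4\cap V$, is positive and self-adjoint with compact resolvent, and $|Au|$ is equivalent to $\|u\|_{H^4}$. Let $(\varphi_j)$ be an orthonormal eigenbasis, with $A\varphi_j=\omega_j^2\varphi_j$ and $\omega_j>0$. Let $P_N$ project onto the modes with $\omega_j\le N$, and let $Q_N=1-P_N$. These projections are orthogonal in both $H$ and $V$, and
$$\|P_Na\|\le N|a|,\qquad |Q_Na|\le N^{-1}\|a\|.$$

We use the theorems of Rellich and Arzelà–Ascoli, and the following three facts.

* *Agmon's inequality:* $|w|_\infty^2\le C|w|\,\|w\|_{H^2}$ for $w\in H^2(\Omega)$.
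* *Ehrling's lemma:* a compact linear operator $K$ from $V$ to a Banach space $Y$ satisfies $\|Ka\|_Y\le\varepsilon\|a\|+C_\varepsilon|a|$ for every $\varepsilon>0$.
* *Linear theory:* for $F\in L^1(0,T;H)$ and data in $V\times H$, the equation $z_{tt}+kz_t+Az=F$ has a unique weak solution. It is given by Duhamel's formula and belongs to $\mathcal C_T=C([0,T];V)\cap C^1([0,T];H)$.

We write $E_z=\frac12(|z_t|^2+\|z\|^2)$. Each chain or product rule used below for functions in $\mathcal C_T$ is justified by applying $P_N$ to those functions and letting $N\to\infty$ in the integrated identity.

## 2. The nonlinearity

For smooth functions,
$$[a,b]=\partial_1^2(b\,\partial_2^2a)+\partial_2^2(b\,\partial_1^2a)-2\partial_1\partial_2(b\,\partial_1\partial_2a).$$
The bracket is bounded from $H^2\times H^2$ to $L^1$, and $H^2\subset L^\infty$. Hence $v:V\times V\to V$ is a bounded bilinear map. Integration by parts and density give
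$$\int_\Omega[a,b]\,c=\int_\Omega[a,c]\,b\qquad(a,c\in V,\ b\in H^2(\Omega)).\tag{2}$$

The next two lemmas are known; see [FHLT] and [CL, Chapter 1]. The usual proof of the first goes through Hardy and Lizorkin–Triebel spaces.

**Lemma 1.** *For $a,b\in V$, we have $|D^2v(a,b)|_\infty\le C\|a\|\,\|b\|$.*

*Proof.* By Agmon's inequality, $|D^2w|_\infty^2\le C\|w\|\,|Aw|$ for $w\in D(A)$. First let $a\in D(A)$ and put $v=v(a,b)$. The definition of $v$ and (2) give
$$|Av|\le C|D^2a|_\infty\|b\|,\qquad \|v\|^2=-([a,v],b)\le C|D^2a|_\infty\|v\|\,|b|.$$
Applying Agmon's inequality to $v$ and then to $a$, we get
$$|D^2v(a,b)|_\infty^2\le C\,\|a\|\,|Aa|\,\|b\|\,|b|.$$

For general $a,b\in V$, put $a_i=(P_{2^{i+1}}-P_{2^i})a$ for $i\in\mathbb Z$, and define $b_j$ likewise. Then $|Aa_i|\le2^{i+1}\|a_i\|$ and $|b_j|\le2^{-j}\|b_j\|$. The last display and the symmetry of $v$ give
$$|D^2v(a_i,b_j)|_\infty\le C\,2^{-|i-j|/2}\|a_i\|\,\|b_j\|.$$
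Sum over $i$ and $j$, using Cauchy–Schwarz for each fixed value of $i-j$. ∎

Thus $f:V\to H$ is the sum of a bounded linear map and a bounded cubic map. By (2), it has a potential:
$$\Pi(u)=\tfrac14\|v(u)\|^2-\tfrac12([u,F_0],u),\qquad \Pi'(u)a=(f(u),a).$$
Differentiating the last identity gives, for $\|u\|\le R$ and $n=1,2,3$,
$$|\Pi^{(n)}(u)(a_1,\dots,a_n)|\le C_R\,|a_1|\,\|a_2\|\cdots\|a_n\|.\tag{3}$$
Derivatives are symmetric, so **the $L^2$ norm in (3) may be placed on whichever argument we choose**. Once an absorbing set is found, we use nothing else about the nonlinearity.

**Lemma 2.** *For every $\varepsilon>0$ there is $C_\varepsilon$ such that $|u|^2\le\varepsilon(\|u\|^2+\|v(u)\|^2)+C_\varepsilon$ for all $u\in V$.*

*Proof.* Otherwise there are $u_n$ with $|u_n|^2>\varepsilon(\|u_n\|^2+\|v(u_n)\|^2)+n$. Then $w_n=u_n/|u_n|$ is bounded in $V$, and $\|v(w_n)\|^2\le1/(\varepsilon n)$. A subsequence converges weakly in $V$ and strongly in $H$ to some $w$ with $|w|=1$. For $\psi\in C_c^\infty(\Omega)$,
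$$\int[w,w]\psi=([w,\psi],w)=\lim([w_n,\psi],w_n)=-\lim(\Delta v(w_n),\Delta\psi)=0.$$
So $[w,w]=0$. Now (2), with $a=c=w$ and $b=\frac12(x_1^2+x_2^2)$, gives $(\Delta w,w)=0$. Hence $w=0$, a contradiction. ∎

**Well-posedness.** The map $f:V\to H$ is Lipschitz on bounded sets. With (H2), Duhamel's formula and the contraction principle give a unique local solution of (1) in $\mathcal C_T$. By the linear theory, every finite-energy weak solution belongs to this class.

The positive energy $W=E_u+\frac14\|v(u)\|^2$ satisfies
$$W'=-k|u_t|^2+(p_0+[u,F_0]-Lu+q^u,u_t)\le C\Big(1+\|y\|_X^2+\max_{[0,t]}W\Big).$$
By Gronwall's inequality, solutions are global. They are bounded on bounded time intervals, uniformly for bounded initial states.

If $z$ is the difference of the solutions starting at $y_1,y_2$ in a bounded set $D$, then similarly $E_z'\le C_{D,T}(\|y_1-y_2\|_X^2+\max_{[0,t]}E_z)$ on $[0,T]$. Therefore
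$$\max_{[0,T]}E_z\le C_{D,T}\|y_1-y_2\|_X^2.\tag{4}$$
In particular, each $S_t$ is continuous.

## 3. One linear inequality

We start our estimates at time $h$, when the delay no longer sees the initial history. For $h\le t\le T$, put
$$\beta(t)=e^{-k(t-h)},\qquad I[G](t)=\int_h^te^{-k(t-s)}G(s)\,ds.$$
With suprema taken over $[h,T]$,
$$I[G'+kG]=G(t)-\beta(t)G(h),\qquad |I[G]|\le k^{-1}\sup|G|,\qquad |I[G']|\le3\sup|G|.\tag{5}$$

**Lemma 3.** *Let $z\in\mathcal C_T$ and $g\in C([0,T];H)$ satisfy*
$$z_{tt}+kz_t+Az+g=q^z-Lz\quad\text{on }(h,T).$$
*Put $M=\max_{[0,T]}E_z$ and $\zeta=Q_Nz$. Then on $[h,T]$, for every $\varepsilon>0$,*
$$E_z+I\big[(g,z_t+\tfrac k2z)\big]\le\beta E_z(h)+\varepsilon M+C_\varepsilon\max_{[0,T]}|z|^2,\tag{6}$$
$$E_\zeta+I\big[(g,\zeta_t+\tfrac k2\zeta)\big]\le(\beta+\delta_N)M.\tag{7}$$
*Here $C_\varepsilon$ and $\delta_N$ are independent of $z,g,T$, and $\delta_N\to0$ as $N\to\infty$.*

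*Proof.* We allow $N=0$, in which case $\zeta=z$. Let $\Phi=E_\zeta+\frac k2(\zeta,\zeta_t)$. Testing the equation with $\zeta_t+\frac k2\zeta$ gives
$$\Phi'+k\Phi+(g,\zeta_t+\tfrac k2\zeta)=(q^z,\zeta)'-\langle\partial_tq^z,\zeta\rangle+\tfrac k2(q^z,\zeta)-(Q_NLz,\zeta_t+\tfrac k2\zeta).$$
On $[h,T]$, the function $q^z$ depends only on the continuous function $z|_{[0,T]}$, so (H3) applies.

Put $\ell_N(a)=\|Q_Na\|_{H^{2-\eta}}+|Q_NLa|$. By (H2) and (H3), each of
$$(\zeta,\zeta_t),\qquad(q^z,\zeta),\qquad\langle\partial_tq^z,\zeta\rangle,\qquad(Q_NLz,\zeta_t+\tfrac k2\zeta)$$
is at most $C\sqrt M\,\ell_N(z)$ in absolute value. Applying $I$ and using (5), we obtain
$$E_\zeta+I\big[(g,\zeta_t+\tfrac k2\zeta)\big]\le\beta E_\zeta(h)+C\sqrt M\max_{[0,T]}\ell_N(z).$$

Ehrling's lemma gives $\ell_0(a)\le\varepsilon\|a\|+C_\varepsilon|a|$. With Young's inequality, this proves (6).

For (7), it suffices that $\ell_N(a)\to0$ uniformly for $\|a\|\le1$. The first term of $\ell_N(a)$ is at most $\varepsilon+C_\varepsilon/N$ for every $\varepsilon$. The second tends to zero uniformly because $L$ is compact. ∎

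We will twice remove a maximum from the right side of an inequality. Suppose $Y\ge0$ is continuous on $[0,T]$, $Y\le a$ on $[0,h]$, $b\ge0$, and $0\le\varepsilon\le\frac12$. Then
$$Y\le\beta a+\varepsilon\max_{[0,T]}Y+b\ \text{ on }[h,T]\quad\Longrightarrow\quad Y\le(\beta+2\varepsilon)a+2b\ \text{ on }[h,T].\tag{8}$$
Indeed, taking maxima gives $\max Y\le2(a+b)$, which we substitute back.

## 4. Three applications of the inequality

### Step 1. One solution

*There is a bounded, forward invariant, absorbing set $B_0\subset X$.*

Apply (6) with $z=u$, $g=f(u)-p_0$ and $T=3h$. Since
$$(f(u),u)=\|v(u)\|^2-([u,F_0],u)\ge2\Pi(u),$$
formula (5) gives
$$I\big[(f(u),u_t+\tfrac k2u)\big]\ge\Pi(u(t))-\beta(t)\Pi(u(h)).$$
Also $|([u,F_0],u)|\le C\|u\|\,|u|$ and $|(p_0,u_t+\frac k2u)|\le C\sqrt{E_u}$. Young's inequality, followed by Lemma 2, therefore gives for every $\varepsilon>0$
$$\begin{aligned}W&\le\beta W(h)+\tfrac\varepsilon2\max_{[0,3h]}W+C_\varepsilon\Big(1+\max_{[0,3h]}|u|^2\Big)\\&\le\beta W(h)+\varepsilon\max_{[0,3h]}W+C'_\varepsilon\end{aligned}$$
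on $[h,3h]$. The constants do not depend on the solution.

Fix $\varepsilon$ so that $\lambda=e^{-kh}+2\varepsilon<1$, and let $\mu(s)=\max_{[s,s+h]}W$. By (8), $\mu(2h)\le\lambda\mu(0)+C$. Applying this to time shifts of the solution and iterating,
$$\mu(s+2nh)\le\lambda^n\mu(s)+\frac C{1-\lambda}\qquad(0\le s\le2h,\ n\ge0).$$
For $t\ge h$ we have $\|S_ty\|_X^2\le2(1+h)\mu(t-h)$. So bounded sets have bounded forward orbits, and one fixed ball absorbs every bounded set. Let $B_0$ be the forward orbit of that ball. ∎

Fix $R$ such that $\|u\|,|u_t|\le R$ for $t\ge0$ along all solutions starting in $B_0$. From now on, constants may depend on $B_0$.

### Step 2. High frequencies

*For every $\varepsilon>0$ there are $N$ and $t_0$ such that $|Q_Nu_t(t)|\le\varepsilon$ for all $t\ge t_0$ and all solutions starting in $B_0$.*

Apply (7) with $z=u$ and $g=f(u)-p_0$. Put $\zeta=Q_Nu$ and $w=P_Nu$. The chain rule gives
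$$(f(u),\zeta_t)=\frac d{dt}\big(\Pi(u)-\Pi(w)\big)-(f(u)-f(w),w_t).$$
The last term is the energy flux through frequency $N$. By (3),
$$|\Pi(u)-\Pi(w)|+|(f(u),\zeta)|\le C|\zeta|\le\frac CN,\qquad |(f(u)-f(w),w_t)|\le C|\zeta|\,\|w_t\|.$$
Moreover, $|(p_0,\zeta_t+\frac k2\zeta)|\le C|Q_Np_0|$. Hence (5) and (7) yield
$$E_{Q_Nu}(t)\le C\beta(t)+\delta'_N+C\,I\big[\,|Q_Nu|\,\|P_Nu_t\|\,\big](t)\qquad(t\ge h),\tag{9}$$
where $\delta'_N\to0$ independently of $t$ and of the solution.

For a single $N$, the product $|Q_Nu|\,\|P_Nu_t\|$ is merely bounded. But its sum over all dyadic $N$ is bounded too. Indeed, for $a\in V$ and $b\in H$,
$$\begin{aligned}\sum_{n\ge1}|Q_{2^n}a|\,\|P_{2^n}b\|&\le\frac12\sum_{n\ge1}\Big(4^n|Q_{2^n}a|^2+4^{-n}\|P_{2^n}b\|^2\Big)\\&=\frac12\sum_j\Big((a,\varphi_j)^2\sum_{2^n<\omega_j}4^n+\omega_j^2(b,\varphi_j)^2\sum_{2^n\ge\omega_j}4^{-n}\Big)\\&\le\frac23\big(\|a\|^2+|b|^2\big).\end{aligned}$$

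Average (9) over $N=2,4,\dots,2^J$. Since $E_{Q_Nu}$ is nonincreasing in $N$, we get
$$E_{Q_{2^J}u}(t)\le C\beta(t)+\frac1J\sum_{n=1}^J\delta'_{2^n}+\frac CJ.$$
The right side is at most $\varepsilon^2/2$ once $J$ and $t$ are large. ∎

### Step 3. Two solutions

*There are a bounded, forward invariant, absorbing set $B$ and constants $T,K>0$ such that*
$$\|S_Ty_1-S_Ty_2\|_X\le\tfrac14\|y_1-y_2\|_X+K\max_{[0,T]}|u-w|\qquad(y_1,y_2\in B),\tag{10}$$
*where $u,w$ are the solutions starting at $y_1,y_2$.*

Let $\varepsilon>0$ and $T\ge2h$, to be chosen below. Take $N,t_0$ from Step 2 and put $B=S_{t_0}B_0\subset B_0$. This set is bounded, forward invariant and absorbing. Solutions starting in it satisfy $|Q_Nw_t|\le\varepsilon$ for all $t\ge0$.

Apply (6) with $z=u-w$ and $g=f(u)-f(w)$. Introduce the two Taylor remainders
$$G=\Pi(u)-\Pi(w)-(f(w),z),\qquad r=f(u)-f(w)-f'(w)z.$$
The chain rule gives
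$$(g,z_t)=G'-(r,w_t).$$
By (3) with $n=2$, we have $|G|+|(g,z)|\le C|z|\,\|z\|$.

For $\psi\in V$,
$$(r,\psi)=\int_0^1(1-s)\,\Pi'''(w+sz)(z,z,\psi)\,ds.$$
Use (3) with the $L^2$ norm first on $\psi$ and then on $z$. This gives
$$|r|\le C\|z\|^2,\qquad |(r,\psi)|\le C|z|\,\|z\|\,\|\psi\|.$$
Splitting $w_t=Q_Nw_t+P_Nw_t$, we conclude that
$$|(r,w_t)|\le C\varepsilon\|z\|^2+CN|z|\,\|z\|.$$

Now (5), (6) and Young's inequality give
$$E_z\le\beta E_z(h)+C_1\varepsilon\max_{[0,T]}E_z+C_\varepsilon\max_{[0,T]}|z|^2\quad\text{on }[h,T].$$
By (4) with $D=B_0$, we also have $E_z\le C_2\|y_1-y_2\|_X^2$ on $[0,h]$. Neither $C_1$ nor $C_2$ depends on $\varepsilon$ or $T$. If $C_1\varepsilon\le\frac12$, then (8) gives
$$\begin{aligned}\|S_Ty_1-S_Ty_2\|_X^2&\le2(1+h)\max_{[T-h,T]}E_z\\&\le2(1+h)C_2\big(\beta(T-h)+2C_1\varepsilon\big)\|y_1-y_2\|_X^2+C'_\varepsilon\max_{[0,T]}|z|^2.\end{aligned}$$
Choose $\varepsilon$ small and $T$ large, so that the coefficient of $\|y_1-y_2\|_X^2$ is at most $1/16$. Taking square roots proves (10). ∎

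## 5. Proof of the theorem

**Covering.** Let $D\subset B$ have diameter at most $d$, where $d>0$. Fix a solution $w$ starting in $D$. As $u$ ranges over the solutions starting in $D$, the functions $(u-w)/d$ lie in a ball of $\mathcal C_T$ that, by (4), is independent of $D$ and $d$.

By Arzelà–Ascoli, this ball is covered by finitely many sets, say $m$, of diameter at most $1/(4K)$ in $C([0,T];H)$. By (10), $S_TD$ is then a union of at most $m$ subsets of $B$ of diameter at most $d/2$. Put $Z_t=\overline{S_tB}$. By induction,
$$Z_{nT}\text{ is covered by }m^n\text{ sets of diameter at most }2^{-n}\operatorname{diam}B.\tag{11}$$

**Existence and dimension.** The closed sets $Z_t$ decrease with $t$. Let $\mathbf A=\bigcap_{t\ge0}Z_t$. By (11), every sequence $y_n\in Z_{t_n}$ with $t_n\to\infty$ is totally bounded, so it has a subsequence converging to a point of $\mathbf A$. It follows that $\mathbf A$ is nonempty and compact and attracts $B$. Since $B$ is absorbing, $\mathbf A$ attracts every bounded set.

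Continuity gives $S_t\mathbf A\subset\mathbf A$. Conversely, write $a\in\mathbf A$ as $\lim S_{t_n}y_n$, with $y_n\in B$ and $t_n\to\infty$. A subsequence of $S_{t_n-t}y_n$ converges to some $b\in\mathbf A$, and $S_tb=a$. So $\mathbf A$ is the global attractor, and (11) gives
$$\dim_f\mathbf A\le\log_2m.$$

By invariance, every point of $\mathbf A$ lies on a full trajectory in $\mathbf A$. Conversely, the range of a bounded full trajectory is a bounded invariant set. It therefore lies in $\mathbf A$, and also in the absorbing set $B$.

**Regularity.** Let $y(t)=(u(t),u_t(t),u^t)$ be such a trajectory, and put
$$d(\tau)=\sup_{t\in\mathbb R}\|y(t+\tau)-y(t)\|_X<\infty.$$
Since $|u(t+\tau)-u(t)|\le R|\tau|$, estimate (10) gives
$$d(\tau)\le\tfrac14d(\tau)+KR|\tau|.$$
Hence $(u,u_t)$ is Lipschitz from $\mathbb R$ to the Hilbert space $V\times H$. Thus $u_t\in L^\infty(\mathbb R;V)$ and $u_{tt}\in L^\infty(\mathbb R;H)$.

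Every term of (1) other than $\Delta^2u$ is now bounded in $H$. Elliptic regularity gives $u\in L^\infty(\mathbb R;H^4\cap V)$. This completes the proof of the theorem. ∎

The bounds on $\|u\|_{H^4}$ and $\|u_t\|$ are uniform over $\mathbf A$. By weak lower semicontinuity, they hold at every time.

## 6. The plate in a potential flow

Let $0\le U\ne1$ and $k\ge0$, and let $p_0,F_0$ be as in (H1). Write $\mathcal D=\partial_t+U\partial_1$, and extend functions on $\Omega$ by zero. The flow–plate system is
$$\begin{cases}u_{tt}+ku_t+\Delta^2u+f(u)=p_0+\mathcal D(\phi|_{x_3=0})&\text{in }\Omega,\\ \mathcal D^2\phi=\Delta\phi&\text{in }\mathbb R^3_+,\\ \partial_3\phi=\mathcal Du&\text{on }x_3=0.\end{cases}$$
We consider weak solutions with $(u,u_t,\phi,\phi_t)$ continuous in $V\times H\times H^1(\mathbb R^3_+)\times L^2(\mathbb R^3_+)$. Such a solution exists and is unique for all data in this space [CLW2], although the proof below does not use that fact.

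**Corollary** ([CLW, Theorem 3.3]). *There is a compact set $\mathscr U\subset V\times H$, of finite fractal dimension and bounded in $H^4\times V$, such that*
$$\operatorname{dist}_{V\times H}\big((u(t),u_t(t)),\mathscr U\big)\to0\qquad(t\to\infty)$$
*for every such solution whose initial flow data have bounded support.*

*Proof.* We reduce the system to (1), following Boutet de Monvel and Chueshov (see [CL, §6.6]).

Let $\mathbf e$ be the first coordinate vector and put $\tilde u(x,t)=u(x+Ut\mathbf e,t)$. Define $\tilde\phi$ likewise, and extend it evenly in $x_3$. In the sense of distributions on $\mathbb R^3$,
$$\tilde\phi_{tt}-\Delta\tilde\phi=-2\tilde u_t\,\delta(x_3).$$
So $\tilde\phi$ is a free wave plus the retarded potential of the right side. By Huygens' principle, the free wave is supported within a fixed distance of the sphere $|x|=t$. Since $U\ne1$, it vanishes near the moving plate $\Omega-Ut\mathbf e$ for large $t$.

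Let $\nu_\theta=(\sin\theta,\cos\theta)$, and define the circular mean
$$\Sigma(s)a=\frac1{2\pi}\int_0^{2\pi}a(\cdot-s\nu_\theta)\,d\theta.$$
In polar coordinates, the retarded potential for $|x_3|<t$ is
$$-\int_{|x_3|}^t\Sigma\Big(\sqrt{s^2-x_3^2}\Big)\tilde u_t(t-s)\,ds.$$
This is continuous in $x_3$ with values in $L^2(\mathbb R^2)$. After an integration by parts, its trace at $x_3=0$ is
$$-\tilde u(t)+\Sigma(t)u(0)-\int_0^t\Sigma'(t-s)\tilde u(s)\,ds.$$
Since $\Sigma'(0)=0$, the time derivative of the trace is
$$-\tilde u_t(t)+\Sigma'(t)u(0)-\int_0^t\Sigma''(s)\tilde u(t-s)\,ds.$$

Put $b_\theta=U\mathbf e+\nu_\theta$ and $h=\operatorname{diam}\Omega/|1-U|$. If $x\in\Omega$ and $s>h$, then $x-sb_\theta\notin\Omega$. Returning to the original coordinates, we find on $\Omega$, for large $t$,
$$\mathcal D(\phi|_{x_3=0})=-u_t-U\partial_1u+q^u,$$
where
$$q^u(t)=-\frac1{2\pi}\int_0^{2\pi}\!\!\int_0^h\big((\nu_\theta\cdot\nabla)^2u\big)(\cdot-sb_\theta,t-s)\,ds\,d\theta.$$
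Thus $u$ eventually solves (1) with damping $k+1$, with $L=U\partial_1$, and with this autonomous $q$.

Hypothesis (H2) follows from the Minkowski and Cauchy–Schwarz inequalities. For (H3), write
$$(q^u(t),\psi)=-\frac1{2\pi}\int_0^{2\pi}\!\!\int_{t-h}^t\big((\nu_\theta\cdot\nabla)^2u(\tau),\,\psi(\cdot+(t-\tau)b_\theta)\big)\,d\tau\,d\theta.$$
A derivative in $t$ falls only on the limits of integration or on $\psi$. It is therefore bounded by $C\max_{[t-h,t]}\|u\|\cdot\|\psi\|_{H^1}$, which is (H3) with $\eta=1$.

The theorem applies. Take $\mathscr U$ to be the projection of $\mathbf A$ onto $V\times H$. ∎

## References

[B] J. M. Ball, Global attractors for damped semilinear wave equations, *Discrete Contin. Dyn. Syst.* 10 (2004), 31–52.

[CCFS] A. Cheskidov, P. Constantin, S. Friedlander, R. Shvydkoy, Energy conservation and Onsager's conjecture for the Euler equations, *Nonlinearity* 21 (2008), 1233–1252.

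[CL] I. Chueshov, I. Lasiecka, *Von Karman Evolution Equations*, Springer, 2010.

[CLW] I. Chueshov, I. Lasiecka, J. T. Webster, Attractors for delayed, nonrotational von Karman plates with applications to flow-structure interactions without any damping, *Comm. Partial Differential Equations* 39 (2014), 1965–1997; arXiv:1208.5245.

[CLW2] I. Chueshov, I. Lasiecka, J. T. Webster, Evolution semigroups in supersonic flow-plate interactions, *J. Differential Equations* 254 (2013), 1741–1773.

[FHLT] A. Favini, M. A. Horn, I. Lasiecka, D. Tataru, Global existence, uniqueness and regularity of solutions to a von Kármán system with nonlinear boundary dissipation, *Differential Integral Equations* 9 (1996), 267–294; addendum, 10 (1997).

[GLW] P. G. Geredeli, I. Lasiecka, J. T. Webster, Smooth attractors of finite dimension for von Karman evolutions with nonlinear frictional damping localized in a boundary layer, arXiv:1201.6072.

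[Ha] T. G. Ha, Stable and unstable potential-well dynamics for an indirectly damped wave-MGT system with general focusing sources, arXiv:2609.13708.

[HLW] J. S. Howell, I. Lasiecka, J. T. Webster, Quasi-stability and exponential attractors for a non-gradient system—applications to piston-theoretic plates with internal damping, arXiv:1609.02211.

[K] A. Kh. Khanmamedov, Global attractors for von Karman equations with nonlinear interior dissipation, *J. Math. Anal. Appl.* 318 (2006), 92–101.

[MP] J. Málek, D. Pražák, Large time behavior via the method of $\ell$-trajectories, *J. Differential Equations* 181 (2002), 243–279.

[S] M. Struwe, Uniqueness for critical nonlinear wave equations and wave maps via the energy inequality, *Comm. Pure Appl. Math.* 52 (1999), 1179–1188.

[W] J. T. Webster, Attractors and determining functionals for a flutter model: finite dimensionality out of thin air, arXiv:1904.11016.
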